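\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\Hb{\mathcal H_b}
\def\Hw{\mathcal H_{loc}^{w^*}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Damped Euler equations: a short proof]{A short proof of the Chepyzhov--Zelik theorem on damped Euler equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35B41, 76B03}
\keywords{Damped Euler equations, non-decaying solutions, weighted energy inequality, global attractor}

\begin{abstract}
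Chepyzhov and Zelik proved that the planar Euler equations with Ekman damping are well-posed and dissipative in the class of bounded velocity fields with bounded vorticity, and that they have a global attractor which is compact and attracting in $W^{1,p}_{loc}$. We give a short self-contained proof of this theorem. The pressure is estimated in a single weighted $L^2$-space, and the resulting energy inequality yields dissipativity, uniqueness and existence. The strong compactness of the attractor is obtained from the characteristics of smooth solutions, without the enstrophy equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper is concerned with the damped and driven Euler system
\begin{equation}\label{eq}
\begin{cases}
\Dt u+(u,\nabla)u+\alpha u+\nabla p=g,\\
\divv u=0,\quad u|_{t=0}=u_0,
\end{cases}
\qquad x\in\R^2,
\end{equation}
where $\alpha>0$ and $g=g(x)$. In geophysical models the term $\alpha u$ stands for friction against the bottom, see \cite{Ped}. Neither $u_0$ nor $g$ is assumed to decay at infinity.

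For finite energy solutions, weak attractors of the damped Euler equations go back to \cite{Il}, and strong ones were constructed in \cite{CVZ,CIZ} by means of the enstrophy equality. The theory of non-decaying solutions of the classical Euler equations with bounded velocity and vorticity is due to Serfati \cite{Ser}, see also \cite{AKLN}. His approach gives bounds for the velocity which grow in time. Dissipative bounds were obtained by Zelik \cite{Ze} for the damped Navier--Stokes equations, using energy estimates on large balls. Gallay \cite{Gal} simplified this argument in the case without damping and forcing, and Cobb and Koch \cite{CK} applied local energy estimates to growing solutions of the Euler equations. See \cite{Rad,TZ} for recent work on the inviscid limit of non-decaying flows.

Let $B^r_y$ be the ball with radius $r$ and center $y$, and let $L^2_b$ be the space with the norm $\|u\|_{L^2_b}:=\sup_y\|u\|_{L^2(B^1_y)}$. The phase space for \eqref{eq} is
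$$
\Hb:=\{u\in [L^2_b]^2:\ \divv u=0,\ \curl u\in L^\infty\},\qquad
\|u\|_{\Hb}:=\|u\|_{L^2_b}+\|\curl u\|_{L^\infty}.
$$
Our aim is to give a simpler proof of the main theorem of Chepyzhov and Zelik \cite{CZ}. Weak solutions and attractors are understood as in that paper, see Definitions \ref{Def.sol} and \ref{Def.attr}.

\begin{theorem}\label{Th.main}
Let $g\in\Hb$. For each $u_0\in\Hb$ there is exactly one weak solution $u$ of \eqref{eq}, and
\begin{equation}\label{dis}
\|u(t)\|_{\Hb}\le Q(\|u_0\|_{\Hb})e^{-\beta t}+Q(\|g\|_{\Hb}),\qquad t\ge0,
\end{equation}
with $\beta=\alpha/4$ and $Q(s)=C_\alpha(1+s^2)$. The semigroup $S(t)u_0:=u(t)$ has a weak locally compact global attractor $\A\subset\Hb$. For every $p<\infty$, the set $\A$ is compact in $[W^{1,p}_{loc}(\R^2)]^2$ and attracts the bounded subsets of $\Hb$ in this space.
\end{theorem}

The proof differs from the earlier ones at two points.

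The first is the treatment of the pressure. In \cite{Ze,CZ,Gal} the equation is tested with a compactly supported cut-off. Since the pressure is non-local, the resulting estimate has to be closed by an average or a supremum over all positions of the cut-off. We test the equation with $\theta u$, where $\theta$ is a sum of \emph{concentric} cut-offs, comparable to $(1+|x|)^{-3}$. The pressure term is then bounded in terms of the same weighted $L^2$-norm, by Plancherel's theorem and a geometric series. This gives one closed energy inequality for the difference of two solutions. If one of the solutions is zero, it yields \eqref{dis}. In general it yields a stability estimate, from which both uniqueness and existence follow. The $L^3$ interpolation inequalities, the averaged energy functionals and the Jensen argument of \cite{CZ} are not needed.

The second is the strong compactness. In \cite{CZ} it rests on a weighted enstrophy equality, justified by the DiPerna--Lions theory \cite{DL}, and on the energy method with a lower semicontinuity theorem. We use only the fact that the vorticity is, up to an exponentially small term, an average of $\curl g$ along characteristics. This gives a modulus of continuity in $L^1_{loc}$ for smooth solutions, and the modulus survives passage to the limit.

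Several ideas are borrowed. Splitting the pressure into near and far parts is standard, see \cite{Ser,Ze,Gal}, and estimates on expanding concentric balls are used in \cite{CK}. The large time-dependent radius, as well as the decay rate of the weight, comes from \cite{Ze}. Combining an $L^2$-bound for the pressure with an $L^\infty$-bound for the velocity is Gallay's idea \cite{Gal}. The stability argument and the H\"older estimate for characteristics follow Yudovich \cite{Yu}, and the data are approximated as in \cite{AKLN}. Characteristics were used to prove strong convergence of vorticity in the inviscid limit in \cite{CCS,CDE}.

Apart from textbook real analysis, we quote two classical results: the Calder\'on--Zygmund inequality \eqref{CZ} and the global solvability of the Euler equations for smooth data of \emph{finite} energy (Proposition \ref{Prop.smooth}).

Section \ref{s2} contains elementary estimates and introduces the weight. The pressure is treated in Section \ref{s3}. The energy inequality and the dissipative estimate are derived in Section \ref{s4}, well-posedness is proved in Section \ref{s5}, and the attractor is constructed in Section \ref{s6}.

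\section{Preliminaries I: The phase space and the weight}\label{s2}

The letter $C$ denotes absolute constants. We write $\omega=\curl u=\partial_1u_2-\partial_2u_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and use the same notation for spaces of scalar, vector and matrix functions. Fix a smooth radially non-increasing function $\chi$ with $\chi=1$ on $B^1_0$ and $\chi=0$ outside $B^2_0$, and put $\chi_r(x):=\chi(x/r)$. Let $\Gamma(x):=\frac1{2\pi}\ln|x|$. The Calder\'on--Zygmund inequality \cite[Chapter II]{St} states that, for compactly supported $f$,
\begin{equation}\label{CZ}
\|\nabla^2(\Gamma*f)\|_{L^p}\le Cp\|f\|_{L^p},\qquad 2\le p<\infty.
\end{equation}

\begin{lemma}\label{Lem.loc}
Every $u\in\Hb$ is continuous, and for all $y\in\R^2$, $r>0$ and $2\le p<\infty$,
\begin{gather}
|u(y)|\le C\big(r\|\omega\|_{L^\infty}+r^{-1}\|u\|_{L^2(B^r_y)}\big),\label{point}\\
\|\nabla u\|_{L^p(B^1_y)}\le Cp\big(\|\omega\|_{L^p(B^2_y)}+\|u\|_{L^p(B^2_y)}\big).\label{grad}
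\end{gather}
\end{lemma}

\begin{proof}
We may take $y=0$ and, by scaling, $r=2$. The identity $\Delta=\nabla\divv+\nabla^\perp\curl$ gives
$$
\chi u=\nabla\Gamma*(u\cdot\nabla\chi)+\nabla^\perp\Gamma*(\chi\omega+u\cdot\nabla^\perp\chi).
$$
Since $\nabla\Gamma$ is locally integrable and $\nabla\chi=0$ on $B^1_0$, the right-hand side is continuous near the origin, and its value there obeys \eqref{point}. Differentiating and applying \eqref{CZ}, we get \eqref{grad}.
\end{proof}

By \eqref{point}, an equivalent norm on $\Hb$ is
$$
\|u\|_*:=\|u\|_{L^\infty}+\|\curl u\|_{L^\infty}.
$$
Let $\B_N:=\{u\in\Hb:\|u\|_*\le N\}$. For $u\in\B_N$, $p\ge2$ and $|x-y|\le1$,
\begin{equation}\label{hol}
\|\nabla u\|_{L^p(B^1_y)}\le CNp,\qquad |u(x)-u(y)|\le CNp\,|x-y|^{1-1/p}.
\end{equation}
The first bound is \eqref{grad}. The second follows from the first by Morrey's inequality in $W^{1,2p}$, whose constant is bounded for $2p\ge4$.

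We now define the weight by
\begin{equation}\label{theta}
\theta:=\sum_{k=0}^\infty 8^{-k}\chi_{2^k}.
\end{equation}
It equals $8/7$ on $B^1_0$ and $8^{-k}(\chi_{2^k}+1/7)$ for $2^k\le|x|\le2^{k+1}$. Hence
\begin{equation}\label{theta1}
C^{-1}\le(1+|x|)^3\theta\le C,\qquad (1+|x|)|\nabla\theta|\le C\theta,\qquad x\cdot\nabla\theta\le0.
\end{equation}
For $R>0$ and $y\in\R^2$, set
$$
\theta_{R,y}(x):=\theta\Big(\frac{x-y}R\Big),\qquad
\|f\|_{R,y}^2:=\int\theta_{R,y}|f|^2\,dx,\qquad \|f\|_\theta:=\|f\|_{1,0}.
$$
All these norms define the same Hilbert space $L^2_\theta\supset L^2_b$, and
\begin{equation}\label{norms}
\|f\|_{L^2(B^R_y)}\le\|f\|_{R,y}\le CR\|f\|_{L^\infty}.
\end{equation}

By \eqref{hol} and the Arzel\`a--Ascoli theorem, every sequence in $\B_N$ has a locally uniformly convergent subsequence. This subsequence converges in $L^2_\theta$, since $\theta$ is integrable. Its vorticities converge weakly star in $L^\infty$, and its limit lies in $\B_N$. Thus \emph{$\B_N$ is compact in $L^2_\theta$, and on $\B_N$ convergence in $L^2_\theta$ implies these other two kinds of convergence.}

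The following version of Osgood's lemma will be used twice.

\begin{lemma}\label{Lem.Osg}
Let $z:[0,T]\to[0,1]$ be Lipschitz and let $L>0$. Suppose that, for almost every $t$, the inequality $z'\le Lp\,z^{1-1/p}$ holds for all $p\ge2$. Then $z(t)\le e^2z(0)^{\exp(-eLt)}$.
\end{lemma}

\begin{proof}
Replacing $z$ by $\max\{z,\varepsilon\}$ and letting $\varepsilon\to0$ at the end, we may assume that $z>0$. Take $p=p(t):=2-\ln z(t)$. Then $z^{-1/p}\le e$, so $p'=-z'/z\ge-eLp$. Hence $p(t)\ge p(0)e^{-eLt}$, which implies the claim.
\end{proof}

\section{Preliminaries II: The pressure term}\label{s3}

For a matrix field $F\in L^2(\R^2)$, let $\Pi F:=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_jF_{ij}$. By Plancherel's theorem, $\Pi$ is bounded in $L^2$ and in $H^1$. Outside the support of $F$, the function $\Pi F$ is the convolution of $F$ with $K:=-\nabla^2\Gamma$, and $|\nabla K(x)|\le C|x|^{-3}$. For $F\in L^\infty$ we define
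$$
\nabla P(F):=\lim_{\rho\to\infty}\nabla\Pi(\chi_\rho F)
$$
in the sense of distributions. To see that the limit exists, fix $y$ and $r$, put $\varphi:=\chi_{4r}(\cdot-y)$, and write $\chi_\rho F=\varphi F+(1-\varphi)\chi_\rho F$ for large $\rho$. Dominated convergence shows that, on $B^{2r}_y$,
\begin{equation}\label{split}
\begin{gathered}
\nabla P(F)=\nabla\Pi(\varphi F)+\Phi,\qquad \Phi:=\nabla K*\big((1-\varphi)F\big),\\
|\Phi|\le C\int_{|x-y|\ge4r}\frac{|F(x)|}{|x-y|^3}\,dx.
\end{gathered}
\end{equation}
This formula has three immediate consequences. First, $\nabla P$ commutes with translations and scales as a first order derivative. Second, $\nabla P(F_n)\to\nabla P(F)$ as distributions if $F_n$ is bounded in $L^\infty$ and $F_n\to F$ in $L^2_{loc}$; so $\nabla P$ is the extension by continuity used in \cite{Ze,CZ}. Third,
\begin{equation}\label{Pb}
\|\nabla P(F)\|_{L^2_b}\le C\big(\|F\|_{L^\infty}+\|\nabla F\|_{L^2_b}\big).
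\end{equation}

\begin{definition}\label{Def.sol}
A \emph{weak solution} of \eqref{eq} is a function $u\in L^\infty(\R_+,\Hb)$ which satisfies the equation in the sense of distributions, with $\nabla p=\nabla P(u\otimes u)$.
\end{definition}

In the estimates below we only require that $u\in L^\infty((0,T),\Hb)$ for every $T$. By \eqref{hol} and \eqref{Pb}, every term of the equation then belongs to $L^\infty((0,T),L^2_b)$. Thus $u$ is locally Lipschitz in time with values in $L^2_\theta$, which gives a meaning to the initial condition. Since the balls $\B_N$ are closed in $L^2_\theta$, bounds in $\Hb$ hold for every $t$, not just for almost every $t$.

The next estimate is the reason for the choice \eqref{theta}.

\begin{lemma}\label{Lem.p}
Let $F\in L^\infty$, $\nabla F\in L^2_b$ and $w\in\Hb$. Then, for all $R>0$ and $y\in\R^2$,
$$
\Big|\int\theta_{R,y}\,w\cdot\nabla P(F)\,dx\Big|\le \frac CR\,\|F\|_{R,y}\|w\|_{R,y}.
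$$
\end{lemma}

\begin{proof}
By translation and scaling, we may take $y=0$, $R=1$ and $\|F\|_\theta=\|w\|_\theta=1$. For $r\ge1$, \eqref{theta1} and the Cauchy--Schwarz inequality give
$$
\|F\|_{L^2(B^{8r}_0)}+\|w\|_{L^2(B^{2r}_0)}\le Cr^{3/2},\qquad
\int_{|x|\ge4r}\frac{|F|}{|x|^3}\,dx\le Cr^{-1/2}.
$$
We use \eqref{split} and integrate by parts in its first term. Since $\divv w=0$,
\begin{align*}
\Big|\int\chi_r\,w\cdot\nabla P(F)\,dx\Big|
&\le\int|\Pi(\chi_{4r}F)|\,|w\cdot\nabla\chi_r|\,dx+\int\chi_r|w|\,|\Phi|\,dx\\
&\le Cr^{3/2}\cdot r^{3/2}\cdot r^{-1}+Cr^{5/2}\cdot r^{-1/2}\le Cr^2.
\end{align*}
Take $r=2^k$, multiply by $8^{-k}$ and sum over $k\ge0$.
\end{proof}

\section{The energy inequality and dissipativity}\label{s4}

We begin with the inequality on which the whole well-posedness theory rests.

\begin{proposition}\label{Prop.en}
Let $u$ and $v$ be weak solutions with forces $g,\tilde g\in\Hb$, and let $w:=u-v$. Let $y\in\R^2$, let $R=R(t)>0$ be smooth and non-increasing, and write $\|\cdot\|:=\|\cdot\|_{R(t),y}$. Then, for almost all $t$,
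\begin{multline}\label{en}
\frac12\frac d{dt}\|w\|^2+\alpha\|w\|^2\le\frac{C_0}R\big(\|u\|_{L^\infty}+\|v\|_{L^\infty}\big)\|w\|^2\\
+\int\theta_{R,y}|\nabla v|\,|w|^2\,dx+\|g-\tilde g\|\,\|w\|,
\end{multline}
where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
The difference satisfies
$$
\Dt w+\alpha w+(u,\nabla)w+(w,\nabla)v+\nabla P(w\otimes u+v\otimes w)=g-\tilde g.
$$
All terms lie in $L^2_\theta$, so we may multiply by $\theta_{R,y}w$ and integrate. By \eqref{theta1}, we have $-C|R'|R^{-1}\theta_{R,y}\le\Dt\theta_{R,y}\le0$, so $\|w\|$ is locally Lipschitz and
$$
\frac12\frac d{dt}\|w\|^2\le\int\theta_{R,y}\,w\cdot\Dt w\,dx.
$$
The transport term equals $-\frac12\int|w|^2u\cdot\nabla\theta_{R,y}\,dx$, and $|\nabla\theta_{R,y}|\le CR^{-1}\theta_{R,y}$. The pressure term is bounded by Lemma \ref{Lem.p}. Together they give the first term on the right of \eqref{en}, and the other two are obvious.
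\end{proof}

We first prove the dissipative estimate for the solutions provided by the following classical result. We call them \emph{smooth solutions}.

\begin{proposition}\label{Prop.smooth}
If $u_0,g\in C_0^\infty(\R^2)$ are divergence free, then \eqref{eq} has a solution with $p=\Pi(u\otimes u)$ which belongs to $C^1([0,\infty),H^m(\R^2))$ for every $m$.
\end{proposition}

Indeed, the substitution $u(t)=e^{-\alpha t}v(\tau)$, $\tau=(1-e^{-\alpha t})/\alpha$, turns \eqref{eq} into the undamped Euler equations for $0\le\tau<1/\alpha$, with the force $(1-\alpha\tau)^{-2}g$. These equations are uniquely solvable in $C([0,T],H^m(\R^2))$, $m\ge3$, for any $T$, any divergence free initial data in $H^m$ and any force in $C([0,T],H^m)$, see \cite{Ka,KP}.

The vorticity of a smooth solution satisfies $\Dt\omega+(u,\nabla)\omega+\alpha\omega=\curl g$. For fixed $t$, define the backward characteristics by
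$$
\partial_sY_s(x)=-u(t-s,Y_s(x)),\qquad Y_0(x)=x.
$$
The maps $Y_s$ are area preserving diffeomorphisms, and for $0\le T\le t$,
\begin{equation}\label{char}
\omega(t,x)=e^{-\alpha T}\omega(t-T,Y_T(x))+\int_0^Te^{-\alpha s}(\curl g)(Y_s(x))\,ds.
\end{equation}

\begin{theorem}\label{Th.dis}
Every smooth solution satisfies
\begin{equation}\label{dis1}
\|u(t)\|_*\le C(1+\alpha^{-1})M(t)^2,\qquad M(t):=1+\|u_0\|_*e^{-\alpha t/8}+\alpha^{-1}\|g\|_*.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{char} with $T=t$ gives $\|\omega(t)\|_{L^\infty}\le M(t)$, so it remains to bound the velocity. Fix $T>0$ and let $\lambda\ge1$ be the smallest number such that
\begin{equation}\label{lam}
C_0\|u(t)\|_{L^\infty}\le\tfrac\alpha2\lambda M(t)^2,\qquad 0\le t\le T.
\end{equation}
We apply \eqref{en} with $v=\tilde g=0$ and $R(t):=\lambda M(t)^2$. By \eqref{lam} and \eqref{norms},
$$
\frac d{dt}\|u\|_{R,y}+\frac\alpha2\|u\|_{R,y}\le CR\|g\|_*
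$$
almost everywhere on $[0,T]$. Since $R(s)\le e^{\alpha(t-s)/4}R(t)$ for $s\le t$, integration gives
$$
\|u(t)\|_{R(t),y}\le CR(t)\Big(e^{-\alpha t/4}\|u_0\|_*+\|g\|_*\int_0^te^{-\alpha(t-s)/4}\,ds\Big)\le CR(t)M(t).
$$
Now use \eqref{point} with $r=R(t)^{1/2}\le R(t)$, together with \eqref{norms}:
\begin{equation}\label{lam1}
|u(t,y)|\le C_1R(t)^{1/2}M(t)=C_1\lambda^{1/2}M(t)^2,\qquad 0\le t\le T,\ y\in\R^2,
\end{equation}
where $C_1$ is absolute. Thus the factor $\lambda$ in \eqref{lam} has improved to $\lambda^{1/2}$. By the minimality of $\lambda$, either $\lambda=1$ or $\frac\alpha2\lambda\le C_0C_1\lambda^{1/2}$. In both cases $\lambda^{1/2}\le C(1+\alpha^{-1})$, whatever $T$ is, and \eqref{dis1} follows from \eqref{lam1}.
\end{proof}

\section{Uniqueness and existence}\label{s5}

We now apply the energy inequality with $R=1$.

\begin{theorem}\label{Th.st}
Let $u$ and $v$ be weak solutions with forces $g$ and $\tilde g$. Let $N\ge1$ be such that $g,\tilde g,u(t),v(t)\in\B_N$ for $0\le t\le T$. Then, for these $t$,
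\begin{equation}\label{st}
\|u(t)-v(t)\|_\theta^2\le CN^2\big(\|u(0)-v(0)\|_\theta^2+\|g-\tilde g\|_\theta^2\big)^{\exp(-CNt)}.
\end{equation}
In particular, \eqref{eq} has at most one weak solution.
\end{theorem}

\begin{proof}
Let $w:=u-v$, $A:=8N^2\int\theta\,dx$ and $z:=A^{-1}(\|w\|_\theta^2+\|g-\tilde g\|_\theta^2)\le1$. By H\"older's inequality, \eqref{hol} and the bound $\|w\|_{L^\infty}^2\le A$, we have for every $p\ge2$
$$
\int\theta|\nabla v|\,|w|^2\,dx\le\Big(\int\theta|\nabla v|^p\,dx\Big)^{1/p}\|w\|_{L^\infty}^{2/p}\|w\|_\theta^{2-2/p}\le CNp\,Az^{1-1/p}.
$$
The other terms on the right of \eqref{en}, with $R=1$ and $y=0$, are at most $CNAz$. Hence $z'\le CNp\,z^{1-1/p}$, and Lemma \ref{Lem.Osg} gives \eqref{st}.
\end{proof}

\begin{corollary}\label{Cor.ex}
For all $u_0,g\in\Hb$, problem \eqref{eq} has a weak solution $u$, and it satisfies \eqref{dis1}. It is the limit in $C([0,T],L^2_\theta)$, for every $T$, of smooth solutions $u^k$ which satisfy \eqref{dis1} with the same function $M$. Their forces $g^k$ are such that $\|g^k\|_*\le C\|g\|_*$ and $\curl g^k\to\curl g$ in $L^1_{loc}$.
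\end{corollary}

\begin{proof}
Write $g=\nabla^\perp\psi$ with $\psi(0)=0$, so that $|\psi(x)|\le|x|\,\|g\|_{L^\infty}$. Let $\eta_k$ be a standard mollifier at scale $1/k$, and put $g^k:=\eta_k*\nabla^\perp(\chi_k\psi)\in C_0^\infty$. The Leibniz rule gives $\|g^k\|_*\le C\|g\|_*$. On any fixed ball, $g^k=\eta_k*g$ for large $k$. Hence $g^k\to g$ in $L^2_\theta$ and $\curl g^k\to\curl g$ in $L^1_{loc}$. Define $u_0^k$ in the same way.

The corresponding smooth solutions $u^k$ satisfy \eqref{dis1}, with a larger $C$, by Theorem \ref{Th.dis}. By \eqref{st}, they form a Cauchy sequence in $C([0,T],L^2_\theta)$. The limit $u$ satisfies \eqref{dis1} because the balls $\B_N$ are closed. The products $u^k\otimes u^k$ are uniformly bounded and converge to $u\otimes u$ in $C([0,T],L^2_\theta)$. We can therefore pass to the limit in $\divv(u^k\otimes u^k)$ and, by \eqref{split}, in $\nabla P(u^k\otimes u^k)$. So $u$ is a weak solution.
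\end{proof}

Since $M(t)^2\le2\|u_0\|_*^2e^{-\alpha t/4}+2(1+\alpha^{-1}\|g\|_*)^2$, estimate \eqref{dis1} implies \eqref{dis}. This proves the first part of Theorem \ref{Th.main}.

\section{The attractor}\label{s6}

Fix $g\in\Hb$. By the previous section, the operators $S(t)$ form a semigroup on $\Hb$, and each of them is continuous on every ball $\B_N$ in the metric of $L^2_\theta$. Let $\Hw$ denote the topology in which, on every ball of $\R^2$, the velocities converge weakly in $L^2$ and the vorticities converge weakly star in $L^\infty$.

\begin{definition}\label{Def.attr}
A set $\A\subset\Hb$ is a \emph{weak locally compact global attractor} if
\begin{enumerate}
\item it is closed and bounded in $\Hb$, and compact in $\Hw$;
\item $S(t)\A=\A$ for every $t\ge0$;
\item given a bounded set $B\subset\Hb$, every $\Hw$-neighborhood of $\A$ contains $S(t)B$ for all large $t$.
\end{enumerate}
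\end{definition}

We prove strong asymptotic compactness directly.

\begin{theorem}\label{Th.ac}
Let $v_n$ be bounded in $\Hb$ and let $t_n\to\infty$. Then a subsequence of $S(t_n)v_n$ converges in $W^{1,p}_{loc}(\R^2)$ for all $p<\infty$.
\end{theorem}

\begin{proof}
By Corollary \ref{Cor.ex}, one ball $\B_N$ contains all the trajectories $S(t)v_n$, $t\ge0$, and all their smooth approximations. Consider first a smooth solution which stays in $\B_N$. Let $t\ge T>0$ and $|h|\le1$. By \eqref{hol}, the function
$$
z(s):=\min\{1,|Y_s(x+h)-Y_s(x)|\}
$$
satisfies $z'\le CNp\,z^{1-1/p}$ for all $p\ge2$. Lemma \ref{Lem.Osg} gives $z(s)\le e^2|h|^\gamma$ for $s\le T$, where $\gamma:=e^{-CNT}$. Hence, for any $\phi\in C_0^\infty(\R^2)$,
$$
|\phi(Y_s(x+h))-\phi(Y_s(x))|\le C_\phi|h|^\gamma,\qquad 0\le s\le T,
$$
with $C_\phi$ depending only on $\phi$. We write $\curl g=\phi+(\curl g-\phi)$ in \eqref{char}. The maps $Y_s$ preserve area and move points by at most $NT$, so for every $r>0$,
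\begin{multline}\label{mod}
\|\omega(t,\cdot+h)-\omega(t)\|_{L^1(B^r_0)}\le2\pi r^2Ne^{-\alpha T}\\
+\frac2\alpha\|\curl g-\phi\|_{L^1(B_0^{r+1+NT})}+\frac{\pi r^2}\alpha C_\phi|h|^\gamma.
\end{multline}
Along the approximations of Corollary \ref{Cor.ex}, the vorticities at time $t$ converge weakly star and the curls of the forces converge in $L^1_{loc}$. The left-hand side of \eqref{mod} is weakly lower semicontinuous. Therefore \eqref{mod} holds, with the original force $g$, for $\omega_n:=\curl S(t_n)v_n$ whenever $t_n\ge T$.

Given $r$ and $\varepsilon>0$, we choose first $T$, then $\phi$, and then a bound on $|h|$, so that the right-hand side of \eqref{mod} is less than $\varepsilon$. Only finitely many $n$ have $t_n<T$, and translations are continuous in $L^1_{loc}$. Consequently
$$
\lim_{h\to0}\,\sup_n\|\omega_n(\cdot+h)-\omega_n\|_{L^1(B^r_0)}=0\qquad\text{for every }r.
$$
By the Kolmogorov--Riesz theorem, a subsequence of $\omega_n$ converges in $L^1_{loc}$. Being bounded in $L^\infty$, it converges in every $L^p_{loc}$, $p<\infty$. Along a further subsequence the velocities converge locally uniformly. It remains to apply \eqref{grad} to their differences.
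\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th.main}]
The rest is the usual construction of an $\omega$-limit set, cf.\ \cite{BV}. By \eqref{dis}, there is a ball $\B:=\B_{N_0}$ which contains $S(t)B$ for every bounded set $B$ and all large $t$. Let $\A$ be the set of all $L^2_\theta$-limits of sequences $S(t_n)v_n$ with $v_n\in\B$ and $t_n\to\infty$. It is a non-empty subset of $\B$, and it is closed in $L^2_\theta$ by a diagonal argument. Hence it is closed and bounded in $\Hb$ and compact in $L^2_\theta$. By Section \ref{s2}, it is then compact in $\Hw$.

Let $a=\lim S(t_n)v_n\in\A$ and $t\ge0$. By continuity, $S(t)a=\lim S(t+t_n)v_n\in\A$. Moreover, a subsequence of $S(t_n-t)v_n$ converges to some $b\in\A$, and $S(t)b=a$. Thus $S(t)\A=\A$.

Finally, let $v_n$ be any bounded sequence in $\Hb$ and let $t_n\to\infty$. For a fixed large $t_0$, we have $S(t_n)v_n=S(t_n-t_0)S(t_0)v_n$ with $S(t_0)v_n\in\B$. So a subsequence of $S(t_n)v_n$ converges to a point of $\A$ in $L^2_\theta$, hence in $\Hw$, and by Theorem \ref{Th.ac} we may assume that it converges in every $W^{1,p}_{loc}$. Such a sequence cannot stay outside a neighborhood of $\A$ in any of these topologies, which is the attraction property. By invariance, every sequence in $\A$ has the form $S(n)v_n$ with $v_n\in\A$. Therefore $\A$ is compact in the metrizable space $W^{1,p}_{loc}(\R^2)$.
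\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLN} D. Ambrose, J. Kelliher, M. Lopes Filho and H. Nussenzveig Lopes, \emph{Serfati solutions to the 2D Euler equations on exterior domains}, J. Differential Equations {\bf 259} (2015), 4509--4560.

\bibitem{BV} A. Babin and M. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.

\bibitem{CIZ} V. Chepyzhov, A. Ilyin and S. Zelik, \emph{Strong trajectory and global $W^{1,p}$-attractors for the damped-driven Euler system in $\R^2$}, Discrete Contin. Dyn. Syst. Ser. B {\bf 22} (2017), 1835--1855.

\bibitem{CVZ} V. Chepyzhov, M. Vishik and S. Zelik, \emph{Strong trajectory attractors for dissipative Euler equations}, J. Math. Pures Appl. {\bf 96} (2011), 395--407.

\bibitem{CZ} V. Chepyzhov and S. Zelik, \emph{Infinite energy solutions for dissipative Euler equations in $\R^2$}, J. Math. Fluid Mech. {\bf 17} (2015), 513--532.

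\bibitem{CCS} G. Ciampa, G. Crippa and S. Spirito, \emph{Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit}, Arch. Ration. Mech. Anal. {\bf 240} (2021), 295--326.

\bibitem{CK} D. Cobb and H. Koch, \emph{Unbounded Yudovich solutions of the Euler equations}, arXiv:2410.05054.

\bibitem{CDE} P. Constantin, T. Drivas and T. Elgindi, \emph{Inviscid limit of vorticity distributions in the Yudovich class}, Comm. Pure Appl. Math. {\bf 75} (2022), 60--82.

\bibitem{DL} R. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{Gal} Th. Gallay, \emph{Infinite energy solutions of the two-dimensional Navier--Stokes equations}, Ann. Fac. Sci. Toulouse Math. {\bf 26} (2017), 979--1027.

\bibitem{Il} A. Ilyin, \emph{The Euler equations with dissipation}, Math. USSR-Sb. {\bf 74} (1993), 475--485.

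\bibitem{Ka} T. Kato, \emph{Remarks on the Euler and Navier--Stokes equations in $\R^2$}, Proc. Sympos. Pure Math. {\bf 45}, Part 2 (1986), 1--7.

\bibitem{KP} T. Kato and G. Ponce, \emph{Well-posedness of the Euler and Navier--Stokes equations in the Lebesgue spaces $L^p_s(\R^2)$}, Rev. Mat. Iberoamericana {\bf 2} (1986), 73--88.

\bibitem{Ped} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, Springer, New York, 1979.

\bibitem{Rad} Z. Radke, \emph{The inviscid limit in uniformly local Yudovich spaces}, arXiv:2610.13898.

\bibitem{Ser} Ph. Serfati, \emph{Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 320} (1995), 555--558.

\bibitem{St} E. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\bibitem{TZ} H. Tai and X. Zheng, \emph{A sharp criterion for strong vorticity convergence in the inviscid limit for nondecaying planar flows}, arXiv:2610.18102.

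\bibitem{Yu} V. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, Zh. Vychisl. Mat. Mat. Fiz. {\bf 3} (1963), 1032--1066.

\bibitem{Ze} S. Zelik, \emph{Infinite energy solutions for damped Navier--Stokes equations in $\R^2$}, J. Math. Fluid Mech. {\bf 15} (2013), 717--745.

\end{thebibliography}
\end{document}
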